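# Relations between strong decay widths of the $P_c$ pentaquarks beyond the overlap approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** From wave function overlaps, Stancu estimated that the lowest $uudc\bar c$ pentaquarks of each parity in the SU(4) flavor-spin model have $\Gamma(\eta_c p)/\Gamma(J/\psi p)=\Gamma(\Lambda_c\bar D)/\Gamma(\Lambda_c\bar D^*)=1/3$. We show that the two ratios are exactly equal for every level of that Hamiltonian and give their value. Outside the model, we derive from heavy-quark spin symmetry a sharp, parameter-free relation between them. It holds for any spin, parity and heavy-spin mixing, provided that one state of the light degrees of freedom feeds the partial wave. We then calculate the orbital-color part of the decay into proton plus charmonium, which had been left open. The first-order amplitude of the negative parity state vanishes identically. The positive parity state has $\Gamma(J/\psi p)\approx46$ MeV, well above the total width of the $P_c^+(4312)$.

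## I. Introduction

The resonances $P_c^+(4312)$, $P_c^+(4440)$ and $P_c^+(4457)$ were found by LHCb in the $J/\psi p$ channel [1]. Their spins and parities have not been measured. Relations between their decay widths offer a way to test both the quantum numbers and the internal structure.

For $\Sigma_c\bar D^{(*)}$ molecules, Voloshin [2] used heavy-quark spin symmetry to predict the ratio of the $\eta_cp$ and $J/\psi p$ widths and that of the $\Lambda_c\bar D$ and $\Lambda_c\bar D^*$ widths. Related molecular studies are Refs. [3–5], and a comparison with data was made in Ref. [6]. Model-independent ratios have also been derived in the Born–Oppenheimer approximation [7,8]. In these works the numerical ratios follow once the heavy-spin content of the resonance is specified.

Fall-apart decays of compact negative parity pentaquarks were studied, for example, in Refs. [9,10]. The flavor-spin model [11], extended to SU(4) in Ref. [12], is special because its lowest pentaquark has positive parity. In Ref. [13] Stancu replaced the decay amplitude by a flavor-spin overlap and obtained 1/3 for both ratios in two states, $P_c(1/2^+)$ and $P_c(1/2^-)$. The higher states were left for later work. So was the orbital-color part, which is needed to compare different parities.

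Here we obtain the ratios for all levels of the model without the overlap approximation. We next derive a relation between the hidden-charm and the open-charm ratio in which the heavy-spin content has been eliminated. The recoupling technique is that of Isgur and Wise [14], also used in Refs. [3–5,7,8], but to our knowledge the relation is new. Finally we calculate the hidden-charm amplitudes from the Hamiltonian.

Sections II and III introduce the Hamiltonian and the wave functions. Section IV gives the relations between ratios, Sec. V the widths, and Sec. VI the conclusions. Appendices A, B and C contain the derivations of the flavor-spin, spin and orbital-color parts.

## II. The Hamiltonian

We label the quarks 1–4 and the antiquark 5. In the rest frame the Hamiltonian of Refs. [12,13] is

$$H=\sum_i\Big(m_i+\frac{\vec p_i^{\,2}}{2m_i}\Big)-\frac38\,C\sum_{i<j\le5}\lambda_i^c\cdot\lambda_j^c\,r_{ij}+\sum_{i<j\le4}V_\chi(ij).\tag{1}$$

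The hyperfine term does not act on the antiquark. As in Ref. [12], we omit $\eta_c$ exchange and the coupling of $\eta'$ to charm. Then

$$V_\chi(ij)=\vec\sigma_i\cdot\vec\sigma_j\times\begin{cases}V_\pi\,\vec\tau_i\cdot\vec\tau_j+\frac13V_\eta+\frac23V_{\eta'}&\text{for two light quarks,}\\[2pt] 2V_D\,P^F_{ij}&\text{for a light quark and }c,\end{cases}\tag{2}$$

where $P^F_{ij}$ interchanges the flavors. The only radial form needed is

$$V_D(r)=\frac{g_{Dq}^2}{4\pi}\frac1{12\,m\,m_c}\Big[\theta(r-r_0)\,\mu_D^2\frac{e^{-\mu_Dr}}r-\frac{4\alpha^3}{\sqrt\pi}e^{-\alpha^2(r-r_0)^2}\Big].\tag{3}$$

The parameters are $g_{Dq}^2/4\pi=0.67$, $r_0=0.43$ fm, $\alpha=2.91$ fm$^{-1}$, $C=0.474$ fm$^{-2}$, $m=340$ MeV, $m_c=1350$ MeV and $\mu_D=1867$ MeV.

## III. The pentaquark wave function

The internal coordinates are

$$\vec x=\vec r_1-\vec r_2,\quad \vec y=\frac{\vec r_1+\vec r_2-2\vec r_3}{\sqrt3},\quad \vec z=\frac{\vec r_1+\vec r_2+\vec r_3-3\vec r_4}{\sqrt6},\quad \vec t=\frac{\vec r_1+\dots+\vec r_4-4\vec r_5}{\sqrt{10}}.$$

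The $s^4$ orbital function of Ref. [12] is $\psi_0\propto\exp[-a(x^2+y^2+z^2)/2-bt^2/2]$. The $s^3p$ functions are $\psi_x=\sqrt{2a}\,(\vec e\cdot\vec x)\psi_0$ and similarly $\psi_y$ and $\psi_z$, where $\vec e$ is a unit polarization vector. The positive and negative parity states are

$$\Psi_+=\frac1{\sqrt3}(\psi_x\mathcal C_1-\psi_y\mathcal C_2+\psi_z\mathcal C_3)\,\Xi,\qquad \Psi_-=\frac{\psi_0}{\sqrt3}(\Xi_1\mathcal C_1-\Xi_2\mathcal C_2+\Xi_3\mathcal C_3).\tag{4}$$

The $\mathcal C_i$ are the Young–Yamanouchi color singlets, and $\mathcal C_3$ is the product of a singlet (123) and a singlet (45). The flavor-spin function $\Xi$ has symmetry $[4]_{FS}$ and the $\Xi_i$ span $[31]_{FS}$. Both $\Xi$ and $\Xi_3$ are symmetric in quarks 1, 2 and 3.

The four-quark spin $s_q$ couples with the antiquark spin to $S$, and $S$ couples with the orbital angular momentum $\ell$ to $J$. Table I lists all isospin 1/2 states of the form (4) with $s_q=0$ or 1. The remaining state, with $s_q=2$, cannot reach the channels considered here.

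**Table I.** Isospin 1/2 states. The squared flavor-spin overlap $p$ with proton plus $c$ quark and the $D$ exchange factor $\kappa$ are derived in Appendix A.

| State | $O$ | $FS$ | $F$ | $s_q$ | $J^P$ | $p$ | $\kappa$ |
|---|---|---|---|---|---|---|---|
| 1, $P_c(1/2^+)$ | [31] | [4] | [22] | 0 | $\frac12^+,\frac32^+$ | 1/4 | 12 |
| 2 | [31] | [4] | [31] | 1 | $\frac12^+,\frac32^+,\frac52^+$ | 1/4 | 8 |
| 3, $P_c(1/2^-)$ | [4] | [31] | [211] | 0 | $\frac12^-$ | 3/8 | 0 |
| 4 | [4] | [31] | [31] | 0 | $\frac12^-$ | 3/8 | −8 |
| 5 | [4] | [31] | [211] | 1 | $\frac12^-,\frac32^-$ | 3/8 | 0 |
| 6 | [4] | [31] | [22] | 1 | $\frac12^-,\frac32^-$ | 1/4 | −4 |
| 7 | [4] | [31] | [31] | 1 | $\frac12^-,\frac32^-$ | 1/8 | −8 |

The $\pi$ and $D$ exchange energy is $15V_\pi+12V_D$ in state 1 and $15V_\pi+8V_D$ in state 2. For the symmetry of state 2, Ref. [12] used $3V_\pi+14V_D$, which is the value for isospin 3/2 (Appendix A). The mass of 4453 MeV obtained there therefore belongs to a level that cannot decay to $J/\psi p$.

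## IV. Ratios of decay widths

Let $\gamma=\Gamma/k^{2L+1}$ be the reduced width in the partial wave $L$, with $k$ the decay momentum. We define the pseudoscalar fractions

$$f_h=\frac{\gamma(\eta_cp)}{\gamma(\eta_cp)+\gamma(J/\psi p)},\qquad f_o=\frac{\gamma(\Lambda_c\bar D)}{\gamma(\Lambda_c\bar D)+\gamma(\Lambda_c\bar D^*)},\tag{5}$$

whenever the denominators are nonzero. The ratios of Refs. [2,13] are $R=f/(1-f)$. The proofs of Eqs. (6), (7) and (9) are in Appendix B.

In any level of the Hamiltonian (1) with quantum numbers $\ell$ and $s_q$, every state obeys

$$f_h=f_o=\frac14-\frac12\langle\vec s_q\cdot\vec s_5\rangle .\tag{6}$$

Hence $R_h=R_o=1/3$ for $s_q=0$. For $s_q=1$ the common value is 3 if $S=1/2$ and 0 if $S=3/2$. Only conservation laws enter, so Eq. (6) is unaffected by SU(4) breaking, configuration mixing and final state interactions. Similar spin factors are known for pentaquarks with a single heavy antiquark [15].

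We now leave the model. We use the word *cloud* for a multiplet of states of all degrees of freedom other than the $c$ and $\bar c$ spins, and we denote its angular momentum by $j$. We make two assumptions.

1. The decay conserves the spins of $c$ and $\bar c$.
2. Only one cloud in the resonance contributes to the partial wave $L$ of the four channels in Eq. (5).

The heavy-spin state is arbitrary, and clouds that do not feed this partial wave may be present with any weight. Assumption 2 holds for an isolated heavy-spin multiplet, such as the quartet of Ref. [8]. It also holds for the $S$-wave decays of any superposition of $S$-wave $\Sigma_c^{(*)}\bar D^{(*)}$ channels with a common orbital function, because their light spins form $j=1/2$ in only one way.

For $j=J$ the two fractions satisfy

$$\boxed{\;\Big|\sqrt{f_h}-\rho\sqrt{1-f_h}\Big|\le2\sqrt{f_o}\le\sqrt{f_h}+\rho\sqrt{1-f_h}\;}\tag{7}$$

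with

$$\rho^2=\frac{J+1}J\quad\text{if }L=J-\tfrac12,\qquad\rho^2=\frac J{J+1}\quad\text{if }L=J+\tfrac12 .\tag{8}$$

The parity $P=(-1)^{L+1}$ selects the case. Every point of the region (7) is reached by some heavy-spin state. If the mixing is real, as time reversal requires for a narrow nondegenerate resonance, one of the two inequalities is an equality. One ratio then fixes the other up to a twofold ambiguity.

For $j=J\pm1$ both fractions are fixed:

$$f_h=0,\qquad f_o=\frac{3-\rho^2}4\ \ \text{if }|J-L|=\tfrac12,\qquad f_o=0\ \ \text{if }|J-L|=\tfrac32 .\tag{9}$$

**Table II.** The constants in Eqs. (7) and (9).

| $J^P$ | $\frac12^-$ | $\frac12^+$ | $\frac32^+$ | $\frac32^-$ | $\frac52^-$ | $\frac52^+$ |
|---|---|---|---|---|---|---|
| $L$ | 0 | 1 | 1 | 2 | 2 | 3 |
| $\rho^2$ | 3 | 1/3 | 5/3 | 3/5 | 7/5 | 5/7 |
| $(3-\rho^2)/4$ | no such state | 2/3 | 1/3 | 3/5 | 2/5 | 4/7 |

Assumption 2 cannot be dropped. If one cloud decayed only to hidden charm and another only to open charm, their heavy-spin states could be chosen independently.

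For $J^P=1/2^-$ the boundary of the region (7) is the ellipse

$$\Big(f_h+f_o-\frac34\Big)^2=f_hf_o .\tag{10}$$

Voloshin's predictions [2] are the points $(f_h,f_o)=(3/4,0)$ for $\Sigma_c\bar D$ and $(3/28,3/7)$ for $\Sigma_c\bar D^*$. Both satisfy Eq. (10). So do Stancu's point $(1/4,1/4)$ and the point $(3/4,3/4)$ from Eq. (6). The molecular and compact results, found to disagree in Ref. [13], thus lie on a single curve.

A useful consequence of Eq. (7) is

$$f_o=0\quad\Longrightarrow\quad R_h=\rho^2 .\tag{11}$$

All values of $\rho^2$ are different. Therefore, if a resonance is absent from $\Lambda_c\bar D$ but seen in $\eta_cp$, the ratio $R_h$ in that partial wave determines both its spin and its parity. In particular, $R_h=3$ does not require a molecule.

As an illustration, Burns and Swanson [6] infer that the $P_c^+(4312)$ has branching fractions of at most about 1% to $\Lambda_c\bar D$ and of 59–87% to $\Lambda_c\bar D^*$. We take 0.02 as an upper limit on the ratio of these widths, with $k=580$ and 200 MeV. For $j=J$ the left inequality in Eq. (7) gives

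$$R_h=2.1\text{–}4.5\ \ (\tfrac12^-),\qquad 0.26\text{–}0.42\ \ (\tfrac12^+),\qquad 1.4\text{–}1.9\ \ (\tfrac32^+).\tag{12}$$

The intervals do not overlap. However, their input is indirect and was obtained for negative parity, and they do not include symmetry breaking in the decay amplitude.

## V. Decay widths

Consider the channel function $\Phi=\phi_N(123)\,\phi_M(45)\,e^{i\vec k\cdot\vec R}$, in which quark 4 is charmed. The nucleon has its usual $[3]_O[3]_{FS}$ structure. Let $V_{\rm res}$ be the part of $H$ that acts between the two clusters. The golden rule gives

$$T=2\langle\Phi|V_{\rm res}|\Psi\rangle,\qquad\Gamma=\frac{\mu k}\pi\,\overline{|T|^2}.\tag{13}$$

The factor 2 comes from antisymmetrizing the four quarks, and $\mu$ is the reduced mass. The bar denotes an average over directions and a sum over final spins.

This is the usual first-order treatment [10,16]. It takes the variational functions as the hadron states and neglects distortion of the outgoing wave. All results of this section are within this approximation.

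Take a superposition, with coefficients $w_n$, of states of Table I with the same parity and spins. Appendix C shows that

$$\boxed{\;\Gamma(J/\psi p)+\Gamma(\eta_cp)=\frac{4\mu k}{3\pi}\Big|\sum_nw_n\sqrt{p_n}\,(\kappa_nI_D+I_C)\Big|^2\;}\tag{14}$$

The sum is shared between the two channels according to Eq. (6). The orbital integrals $I_D$ of $D$ exchange and $I_C$ of confinement are given in Eqs. (C4)–(C6). The overlap approximation retains only the factor $\sqrt{p_n}$.

For negative parity $I_C=0$. Table I then gives the selection rule

$$T\big([4]_O[211]_F\to J/\psi p,\ \eta_cp\big)=0 .\tag{15}$$

It holds for any orbital function symmetric in the four quarks and for any radial form of the potentials. It applies to $P_c(1/2^-)$, for which Ref. [13] found $J/\psi p$ to have the largest overlap.

This state can reach $J/\psi p$ by mixing with state 4. For the combination $\cos\vartheta\,|3\rangle+\sin\vartheta\,|4\rangle$, Eq. (14) gives the ratio between the two parities,

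$$\frac{\Gamma(1/2^-\to J/\psi p)}{\Gamma(1/2^+\to J/\psi p)}=96\sin^2\vartheta\;\frac{k_-\,(I_D^-)^2}{k_+\,(12I_D^++I_C)^2}.\tag{16}$$

The mixing caused by SU(4) breaking is large. For $V_D/V_\pi\approx1/4$ [12], Appendix A gives $|\tan2\vartheta|\approx4.5$. The lower eigenvector then consists almost entirely of a color singlet nucleon and charmonium, and the upper one almost entirely of hidden color.

For positive parity $I_C$ vanishes when $a=b$, and it is small for the actual parameters. Neglecting it, the hidden-charm widths of states 2 and 1 are in the ratio

$$\Gamma_2/\Gamma_1=(8/12)^2=4/9\tag{17}$$

at equal orbital functions and momenta. The overlap approximation would give 1.

For numerical values we use $b=1.079$ fm$^{-2}$, with $a=2.055$ fm$^{-2}$ for positive parity and $a=1.284$ fm$^{-2}$ for negative parity [12]. We take $\mu=740$ MeV from the quark masses. Following the assignments of Ref. [13], we use the $J/\psi p$ momenta $k_+=658$ MeV of the $P_c^+(4312)$ and $k_-=810$ MeV of the $P_c^+(4440)$. The results are in Table III, and the ratio (16) equals $0.47\sin^2\vartheta$.

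**Table III.** Widths in MeV, with $J/\psi$ and $\eta_c$ degenerate. State 2 is evaluated with the orbital function and momentum of state 1.

| State | $J/\psi p$ | $\eta_cp$ |
|---|---|---|
| 1, $P_c(1/2^+)$ | 46 | 15 |
| 2, $S=1/2$ | 7 | 20 |
| 2, $S=3/2$ | 27 | 0 |
| 3, $P_c(1/2^-)$ | 0 | 0 |
| $\cos\vartheta\,\lvert3\rangle+\sin\vartheta\,\lvert4\rangle$ | $22\sin^2\vartheta$ | $7\sin^2\vartheta$ |

The measured total width of the $P_c^+(4312)$ is $9.8\pm2.7^{+3.7}_{-4.5}$ MeV [1]. Photoproduction limits its $J/\psi p$ branching fraction to a few percent, although that analysis assumed $J^P=3/2^-$ [6]. The calculated partial width is more than four times the measured total width, and about a hundred times the partial width allowed by that limit. This strongly disfavors identifying $P_c(1/2^+)$ with the $P_c^+(4312)$ at the parameters of the model.

## VI. Conclusions

The equality of the hidden-charm and open-charm ratios is an exact property of the flavor-spin Hamiltonian, and their value depends only on $s_q$ and $S$. Beyond this model, the two ratios obey Eqs. (7) and (9) whenever heavy spins are conserved and one cloud feeds the decay. These relations can be tested without choosing between a molecular and a compact structure.

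The transition amplitude changes the picture suggested by the overlaps. The state $P_c(1/2^-)$ decouples from proton plus charmonium, while $P_c(1/2^+)$ couples too strongly to be one of the narrow resonances.

Corrections of order $1/m_c$ to the decay amplitude in Eq. (7) remain to be determined. The numbers in Table III are first-order estimates and scale nearly as $g_{Dq}^4$. We have not calculated absolute $\Lambda_c\bar D^{(*)}$ widths, because pion exchange acts between those two hadrons and is too strong for Eq. (13) to be trusted.

## Appendix A: The flavor-spin part

Since $\vec\sigma_i\cdot\vec\sigma_j=2P^S_{ij}-1$, we have for $n$ quarks

$$W_n\equiv2\sum_{i<j\le n}P^F_{ij}\,\vec\sigma_i\cdot\vec\sigma_j=4\omega_{FS}-2\omega_F ,\tag{A1}$$

where $\omega$ is the eigenvalue of the sum of all transpositions. It equals $6,2,0,-2$ for $[4],[31],[22],[211]$, and $3,0$ for $[3],[21]$. The nucleon has $W_3=12$.

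Let $|v\rangle$ be the flavor-spin state of a proton (123) and a $c$ quark (4), coupled to $s_q$. Acting on $\langle v|$, the $D$ exchange operator summed over the three light quarks equals $W_4-W_3$. Each state of Table I is an eigenstate of $W_4$. The matrix element is therefore $\kappa$ times the overlap, with

$$\kappa=4\omega_{FS}-2\omega_F-12 .\tag{A2}$$

To find the overlaps, put $X=P^F_{14}+P^F_{24}+P^F_{34}$. When the first three quarks have flavor $[21]$, its eigenvalues are $2,0,-2$ on $[31]_F,[22]_F,[211]_F$. Any permutation that moves the $c$ quark has zero expectation value in $|v\rangle$. Hence $\langle X\rangle=0$ and $\langle X^2\rangle=3$, and the three flavor symmetries have probabilities $3/8$, $1/4$ and $3/8$.

The vector $|v\rangle$ contains only $[4]_{FS}$ and $[31]_{FS}$. The projector on the former is $(1+\sum_iP^{FS}_{i4})/4$, with expectation value $1/4$. In this component the flavor and spin diagrams coincide, so its flavor is $[22]$ for $s_q=0$ and $[31]$ for $s_q=1$. Subtracting it gives the remaining values of $p$. We choose phases so that all overlaps are positive. States 1 and 3 reproduce the magnitudes of the hidden-charm overlaps in Ref. [13].

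The pion exchange operator on three light quarks is $W_3-\sum\vec\sigma_i\cdot\vec\sigma_j$. It equals 15 for the nucleon and 3 for the $\Delta$. The $D$ exchange coefficient for $[4]_{FS}[31]_F$ is $20-12=8$ in the first case and $20-6=14$ in the second, as stated in Sec. III.

By Eq. (4), states 3 and 4 each have color singlet probability $4p/3=1/2$. They are thus the sum and difference of one singlet and one hidden-color state. In the latter the light quarks have $[21]_{FS}[21]_F$ and spin 1/2, so the pion operator equals 3. The pion and $D$ operators add up to $W_4+3$, which is 15 in state 3 and 7 in state 4. Apart from a common $\eta,\eta'$ term, the hyperfine matrix is

$$\begin{pmatrix}9V_\pi+6V_D&6(V_\pi-V_D)\\6(V_\pi-V_D)&9V_\pi-2V_D\end{pmatrix}.\tag{A3}$$

It gives $|\tan2\vartheta|=3|V_\pi-V_D|/(2|V_D|)$. The first diagonal element differs from the entry in Table 3 of Ref. [12], although the complete SU(4) limits agree.

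## Appendix B: The spin part

The Hamiltonian (1) commutes separately with the total orbital angular momentum, with $\vec s_q$ and with $\vec s_5$. The proton and $\Lambda_c$ have spin 1/2, and none of the final hadrons has internal orbital angular momentum. The outgoing wave therefore has $L=\ell$, with the baryon and quark 4 coupled to $s_q$.

This coupling is unique. In either pair of channels, the outgoing spin-angular state is thus the initial one multiplied by a single constant. The projector on the pseudoscalar meson is $1/4-\vec s_4\cdot\vec s_5$. Within a multiplet of given $s_q$ formed from two spins 1/2, one may replace $\vec s_4$ by $\vec s_q/2$. This proves Eq. (6).

For Eq. (7), note that both pairs of channels are described by $L$ and three spins 1/2. These are $\vec s_c$, $\vec s_{\bar c}$ and a light spin $\vec s$. The light spin belongs to the proton in one case. In the other it belongs to the light quark of $\bar D^{(*)}$, since the $ud$ pair in $\Lambda_c$ has spin zero.

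By the two assumptions, the decay maps the cloud onto the multiplet $(L\otimes s)_j$ and does not act on the heavy spins. By Schur's lemma this map is one number for each pair of channels. The two outgoing states are therefore multiples of the same unit vector $|Y\rangle$, and

$$f_h=\langle Y|\tfrac14-\vec s_c\cdot\vec s_{\bar c}|Y\rangle,\qquad f_o=\langle Y|\Pi|Y\rangle,\qquad\Pi=\tfrac14-\vec s\cdot\vec s_{\bar c}.\tag{B1}$$

Let $|j,S_H\rangle$ be the state of total angular momentum $J$ in which the $c\bar c$ pair has spin $S_H$. In diagonal matrix elements, the projection theorem replaces $\vec s_{\bar c}$ by $\vec S_H/2$. It also replaces $\vec s$ by $\pm\vec j/(2L+1)$ for $j=L\pm1/2$. Thus

$$\langle j,S_H|\Pi|j,S_H\rangle=\frac14\mp\frac{J(J+1)-j(j+1)-S_H(S_H+1)}{4(2L+1)}.\tag{B2}$$

For $j=J\pm1$ only $S_H=1$ occurs, so $f_h=0$, and Eq. (B2) gives Eq. (9).

For $j=J$, Eq. (B2) equals $1/4$ when $S_H=0$ and $\rho^2/4$ when $S_H=1$. There is only one $\Lambda_c\bar D$ state of given $L$, $J$ and $J_z$, so $\Pi$ projects on a single vector. Its components are real, since they are built from Clebsch–Gordan coefficients. For $|Y\rangle=u_0|J,0\rangle+u_1|J,1\rangle$, with a suitable sign convention, it follows that

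$$f_h=|u_0|^2,\qquad4f_o=|u_0+\rho\,u_1|^2,\qquad|u_0|^2+|u_1|^2=1.\tag{B3}$$

Varying the relative phase of $u_0$ and $u_1$ sweeps out exactly the interval (7). Real values of $u_0/u_1$ give its end points.

## Appendix C: The orbital-color part

The hyperfine interaction does not act on color, so it selects the $\mathcal C_3$ term of Eq. (4). The orbital factor of this term is symmetric in quarks 1, 2 and 3. The three integrals of $V_D(r_{i4})$ are therefore equal. With $\phi$ the orbital part of $\Phi$, Appendix A gives

$$T_D=\frac2{\sqrt3}\sqrt p\,\kappa\,\langle\phi|V_D(r_{34})|\psi\rangle,\qquad\psi=\psi_0\ \text{or}\ \psi_z .\tag{C1}$$

On a color singlet meson $\lambda_5^c=-\lambda_4^c$. Confinement thus contributes the operator $-\frac38C\sum_{i\le3}\lambda_i^c\cdot\lambda_4^c\,(r_{i4}-r_{i5})$. For $\Psi_-$ the orbital integrals are again independent of $i$, and $\sum_i\lambda_i^c$ annihilates the nucleon. Hence $I_C=0$. Cancellations of this kind are familiar from quark-interchange calculations [17].

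For $\Psi_+$ the three values of $i$ contribute equally, by antisymmetry. We use $\lambda_3^c\cdot\lambda_4^c=2P^C_{34}-2/3$ and the Young–Yamanouchi relation $P^C_{34}\mathcal C_3=(\mathcal C_3+\sqrt8\,\mathcal C_2)/3$. Only the hidden-color term $\mathcal C_2$ survives:

$$T_C=\frac2{\sqrt3}\sqrt p\;\frac{3C}{\sqrt2}\,\langle\phi|r_{34}-r_{35}|\psi_y\rangle .\tag{C2}$$

The $P$-wave matrix elements have the form $-i\sqrt3\,(\vec e\cdot\hat k)\,I$, whose mean square over directions is $I^2$. This defines $I_D^+$ and $I_C$, the latter including the factor $3C/\sqrt2$. Inserting Eqs. (C1) and (C2) into Eq. (13) gives Eq. (14).

To evaluate the integrals, put $\vec r=\vec r_4-\vec r_5$ and $\vec R=(\vec r_1+\vec r_2+\vec r_3)/3-(\vec r_4+\vec r_5)/2$. Then $\vec z=\sqrt{3/2}\,(\vec R-\vec r/2)$ and $\vec t=(3\vec R+5\vec r/2)/\sqrt{10}$. We take $\phi_N\propto e^{-a_N(x^2+y^2)/2}$ and $\phi_M\propto e^{-\beta r^2/2}$, and normalize all functions in the variables $\vec x,\vec y,\vec r,\vec R$.

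The product $\phi_N\phi_M\psi_0$ is $Z$ times a normalized Gaussian distribution, where

$$Z=8\Big(\frac{2\sqrt{aa_N}}{a+a_N}\Big)^3\Big(\frac{12\pi ab\beta}{5\Delta^2}\Big)^{3/4},\qquad\Delta=\frac{12ab}5+\beta\Big(\frac{3a}2+\frac{9b}{10}\Big).$$

Define $\vec\xi_{4,5}=\vec r_3-\vec r_{4,5}=\vec R\mp\vec r/2-\vec y/\sqrt3$. For each Cartesian component, let $\nu_R$, $\nu_n$ and $\nu_y$ be the variances of $R$, $\xi_n$ and $y/\sqrt3$. Let $d_n$ be the covariance of $\xi_n$ and $R$. Inverting the quadratic form gives

$$\begin{aligned}\nu_R&=\frac{\beta+(3a+5b)/8}\Delta,& d_4&=\frac{\beta+b}\Delta,& d_5&=\frac{\beta+(3a+b)/4}\Delta,\\ \nu_y&=\frac1{3(a+a_N)},&\nu_4&=\nu_y+\frac{\beta+8b/5}\Delta,&\nu_5&=\nu_y+\frac{\beta+3a/2+b/10}\Delta .\end{aligned}\tag{C3}$$

At fixed $\vec\xi_4$, the means of $\vec R$ and $\vec R-\vec r/2$ are $(d_4/\nu_4)\vec\xi_4$ and $(1-\nu_y/\nu_4)\vec\xi_4$. The remaining variance of $R$ is $\nu_R-d_4^2/\nu_4$, and its remaining covariance with $R-r/2$ is $d_4\nu_y/\nu_4$. The Gaussian averages then give

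$$I_D^-=ZE\,M_0,\tag{C4}$$

$$I_D^+=Z\sqrt a\,E\Big[\Big(1-\frac{\nu_y}{\nu_4}\Big)M_1+\frac{k\,d_4\nu_y}{\nu_4}M_0\Big],\tag{C5}$$

where $E=\exp[-k^2(\nu_R-d_4^2/\nu_4)/2]$ and

$$M_n=\int\frac{d^3\xi}{(2\pi\nu_4)^{3/2}}\,e^{-\xi^2/2\nu_4}\,V_D(\xi)\,\xi^n\,j_n\!\Big(\frac{k\,d_4}{\nu_4}\xi\Big).$$

For confinement, integration by parts in $\vec y$ replaces $\vec y\,|\vec\xi_n|$ by $-\sqrt3\,\nu_y\hat\xi_n$. The plane wave gives a factor $e^{-k^2\nu_R/2}$ and shifts the mean of $\vec\xi_n$ to $-id_n\vec k$. For a Gaussian of mean $\vec m$ and variance $\nu$, the average of $|\vec\xi|$ is $\sqrt{8\nu/\pi}\;{}_1F_1(-\frac12;\frac32;-m^2/2\nu)$. Its gradient in $\vec m$ is the average of $\hat\xi$. Therefore

$$I_C=3Z\sqrt a\,C\,\nu_y\,e^{-k^2\nu_R/2}\Big[F\Big(\frac{kd_5}{\sqrt{\nu_5}}\Big)-F\Big(\frac{kd_4}{\sqrt{\nu_4}}\Big)\Big],\qquad F(\zeta)=\sqrt{\frac8{9\pi}}\;\zeta\,{}_1F_1\Big(\frac12;\frac52;\frac{\zeta^2}2\Big).\tag{C6}$$

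When $a=b$ we have $d_4=d_5$ and $\nu_4=\nu_5$, so $I_C=0$.

The Gaussian minima of $H$ for the nucleon and charmonium are at $a_N=2.59$ fm$^{-2}$ and $\beta=1.81$ fm$^{-2}$. The $M_n$ are one-dimensional integrals. Steps of 0.1 fm suffice for the Gaussian term of Eq. (3), and the Yukawa term is a correction of about 1%. The values entering Table III are listed below, with energies in MeV and lengths in fm.

| Parity | $k$ | $Z$ | $\nu_4$ | $d_4$ | $E$ | $M_0$ | $M_1$ | $I_D$ | $I_C$ |
|---|---|---|---|---|---|---|---|---|---|
| $+$ | 3.33 | 2.25 | 0.351 | 0.228 | 0.546 | −12.3 | −3.38 | −8.1 | 1.6 |
| $-$ | 4.10 | 2.41 | 0.499 | 0.337 | 0.370 | −6.8 | not needed | −6.0 | 0 |
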